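\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\GJ}{\mathrm{GJ}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\mr}{\mathring}

\begin{document}

\title{A simplicial model of the Fulton--MacPherson operad in every dimension}
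\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq2$ we construct a symmetric operad of finite simplicial sets, and we prove that its realization $\FM_d^W$ is isomorphic in $\Top$ to the Fulton--MacPherson operad $\FM_d$.
For $d=2$ this is the operad that Bottman built from the 2-associahedra, so our result proves his conjecture.
The isomorphism was also expected to make the simplices refine the Getzler--Jones cells.
We show that this holds in the limit along a one-parameter family of isomorphisms, but that it cannot hold exactly, for this or any other simplicial model.
\end{abstract}

\maketitle

\section{Introduction}

The Fulton--MacPherson operad $\FM_d=\bigl(\FM_d(k)\bigr)_{k\geq1}$ is due to Getzler--Jones \cite{GJ}.
Its $k$-th space is a compact manifold with corners, whose interior parametrizes $k$ distinct labeled points in $\bR^d$ up to translation and dilation.
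Getzler--Jones cut these spaces into open cells in a way that respects composition, but Tamarkin noticed that the cells do not form a CW complex.

To repair this, Bottman \cite{Bo3} glued together ``W-versions'' of the 2-associahedra.
He obtained simplicially decomposed spaces $\FM_2^W(k)$ and showed that they form a non-$\Sigma$ operad with cellular compositions.
He conjectured that $\FM_2^W$ is isomorphic to $\FM_2$, and he proposed to extend both the construction and the isomorphism to all dimensions.
He also expected the isomorphism to carry his decomposition to a refinement of that of Getzler--Jones.

In this paper we prove the conjecture, in all dimensions.
We disprove the expectation about refinement, and we prove an asymptotic form of it.

\subsection{Earlier decompositions}

A \emph{Fox--Neuwirth cell} \cite{FN} is a set of configurations obtained by prescribing, for each pair of points, the first coordinate in which they differ and the sign of that difference.
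A \emph{Getzler--Jones datum} $T$ is a stable rooted tree with labeled leaves, together with a Fox--Neuwirth cell $\sigma(v)$ on the inputs of each interior vertex $v$.
Composing these cells along the tree gives the \emph{Getzler--Jones cell} $C_T$ in $\FM_d$.
In Tamarkin's example \cite[\S1.2.2]{Vo}, the closure of one 6-cell in $\FM_2(6)$ meets another 6-cell.
See \cite{Bat} for more on these cells.

For $d=1$, the operad $\FM_1$ is isomorphic to the Boardman--Vogt construction \cite{BV} on the associative operad, which is simplicial \cite{Ba}.
We therefore assume $d\geq2$.
For $d=2$, Salvatore \cite{Sa1} used meromorphic differentials to find a different regular CW structure, in which a composite of cells is a cell; he explains there why his theorem does not extend to $d>2$.
Backman--Bottman--Poliakova \cite{BBP} generalized the 2-associahedra to all dimensions and realized them as fans.
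Chen--Malin--Salvatore \cite{CMS} constructed manifold operads that are not isomorphic to $\FM_d$, so recognizing $\FM_d^W$ as a manifold operad is not enough to identify it.

\subsection{An overview of our argument}

Our main result is the following.
The operad $\FM_d^W$ in it is again a disjoint union of pieces $\GJ_T$ indexed by Getzler--Jones data, and each piece is a union of open simplices.

\medskip

\noindent
{\bf Main theorem.}
{\it Fix $d\geq2$.
There is a symmetric operad of finite simplicial sets whose realization $\FM_d^W$ has the following properties.
\begin{itemize}
\item[(1)] $\FM_2^W$ is the operad of \cite{Bo3}, with its simplicial decomposition.
\item[(2)] $\FM_d^W$ is isomorphic to $\FM_d$ as a symmetric operad in $\Top$.
\item[(3)] There is a continuous family of such isomorphisms $h_\lambda\colon\FM_d\to\FM_d^W$, $\lambda\in(0,1]$, such that for every $T$, the set $h_\lambda(\ol{C_T})$ converges to $\ol{\GJ_T}$ in the Hausdorff metric as $\lambda\to0$.
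\end{itemize}}

\medskip

The proof has three steps.

\medskip

\noindent
{\bf 1.}
A configuration gives rise to finitely many ratios $\rho\in[0,1]$ of distances.
We replace each of them by $1-(1+\log(1/\rho))^{-\lambda}$.
As $\lambda\to0$, products of ratios turn into maxima, which is the rule obeyed by Bottman's edge lengths.
In \S\S\ref{s:W}--\ref{s:FM} we use this to define operad maps $\Phi_\lambda$ from $\FM_d$ to an ambient simplicial operad, and we show that their images converge to $\FM_d^W$.
This is a doubly logarithmic variant of the limits of Bergman \cite{Be} and Viro \cite{Vi}.

\medskip

\noindent
{\bf 2.}
The configurations that $\Phi_\lambda$ sends near a given point form a set that is nearly convex (Lem.~\ref{lem:convex}).
This is the key observation.
It implies that $\Phi_\lambda$ gives finer and finer homotopy equivalences $\FM_d(k)\to\FM_d^W(k)$, and it lets us compute the links in $\FM_d^W(k)$.

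\medskip

\noindent
{\bf 3.}
Classical theorems of geometric topology now show that $\FM_d^W(k)$ is a manifold and that these equivalences are close to homeomorphisms.
As in \cite{Sa2}, we proceed by induction on the arity, using collars.
We carry the whole family $(h_\lambda)$ through the induction, so that no arity has to be revisited.
Steps 2 and 3 occupy \S\ref{s:iso}.

\subsection{The relationship between simplices and Getzler--Jones cells}

The limit in part (3) cannot be replaced by an equality.
In \S\ref{s:no} we elaborate on Tamarkin's example to prove the following.

\medskip

\noindent
{\bf Proposition.}
{\it Fix $d\geq2$, and suppose that $\FM_d$ is identified with the realization of a non-$\Sigma$ operad of simplicial sets.
Then some Fox--Neuwirth cell in $\FM_d(3)$ or $\FM_d(12)$ is not a union of open simplices.}

\medskip

This bears on the approach to identity 1-morphisms in the symplectic $(A_\infty,2)$-category that is outlined in \cite[\S1.4]{Bo3}.
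The forgetful maps $f_\sigma\colon W_\bn\to\FM_2(|\bn|)$ send the interiors of the 2-associahedra onto the Fox--Neuwirth cells, while their W-versions $f_\sigma^W$ send the interiors onto unions of open simplices.
Hence no operad isomorphism $\FM_2^W\cong\FM_2$, together with interior-preserving homeomorphisms $W_\bn^W\cong W_\bn$, can identify every $f_\sigma^W$ with $f_\sigma$.

\subsection{Future directions}

Our isomorphisms are topological, and we do not know whether they can be made semialgebraic.
We do not treat the framed operad.
We expect the posets $P_\sigma$ of \S\ref{s:W} to be categorical $d$-associahedra in the sense of \cite{BBP}, but we neither prove nor use this for $d\geq3$.

\section{A ``W-version'' of the Fox--Neuwirth cells}
\label{s:W}

In this section we attach a finite simplicial complex $W_\sigma^W$ to each Fox--Neuwirth cell $\sigma$, and we exhibit it as a limit of that cell.
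For $d=2$ we identify it with Bottman's space of metric tree-pairs.

\subsection{A warm-up: scales and lengths}

Fix a finite set $I$ with $|I|\geq2$.
Set $V_I\coloneqq(\bR^d)^I/\bR^d$, and let $\Conf(I)\subset V_I$ be the set of configurations of distinct points.
We write $x_i^a$ for the $a$-th coordinate of the $i$-th point of $x$, and $C_\sigma\subset\Conf(I)$ for the Fox--Neuwirth cell $\sigma$.

\begin{definition}
A \emph{flag} is a chain $\alpha=(\alpha_1\supseteq\cdots\supseteq\alpha_d)$ of possibly empty subsets of $I$.
We write $\alpha\leq\beta$ if $\alpha_a\subseteq\beta_a$ for all $a$.
The \emph{scale} of $\alpha$ is the seminorm
\begin{align*}
N_\alpha(x)\coloneqq\sum_{a=1}^d\diam\{x_i^a\:|\:i\in\alpha_a\},\qquad x\in V_I,
\end{align*}
where $\diam\emptyset=0$.
We identify a subset $A\subseteq I$ with the flag $(A,\ldots,A)$.
For $i\neq j$ and $0\leq a\leq d$, we denote by $[ij]_a$ the flag whose first $a$ entries are $\{i,j\}$ and whose other entries are empty.
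\end{definition}

Thus $N_{[ij]_a}(x)=\sum_{b\leq a}|x_i^b-x_j^b|$, and
\begin{align}
\label{eq:pairs}
\max_{[ij]_a\leq\alpha}N_{[ij]_a}\:\leq\:N_\alpha\:\leq\:d\max_{[ij]_a\leq\alpha}N_{[ij]_a}.
\end{align}
In particular, $N_\alpha$ vanishes on $C_\sigma$ either everywhere or nowhere.
In the first case we call $\alpha$ \emph{null} for $\sigma$.

For $\lambda\in(0,1]$ and $\rho>0$, define
\begin{align*}
\psi_\lambda(\rho)\coloneqq1-\bigl(1+\log^+(1/\rho)\bigr)^{-\lambda},\qquad\psi_\lambda(0)\coloneqq1.
\end{align*}
This restricts to a decreasing homeomorphism of $[0,1]$.
Given a sequence $\lambda_\nu\to0$, the \emph{length} of a sequence $\rho=(\rho_\nu)$ is $\len\rho\coloneqq\lim_\nu\psi_{\lambda_\nu}(\rho_\nu)$.
We usually suppress the index $\nu$, and we pass to subsequences so that all limits in sight exist.
The symbol $\asymp$ denotes equality up to a factor bounded away from $0$ and $\infty$.

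\begin{lemma}
\label{lem:len}
Let $\rho,\rho'$ be bounded sequences of nonnegative numbers.
\begin{itemize}
\item[(a)] If $\rho\leq\rho'$, then $\len\rho\geq\len\rho'$. If $\rho\asymp\rho'$, then $\len\rho=\len\rho'$. If $\len\rho>0$, then $\rho\to0$.
\item[(b)] $\len(\rho\rho')=\max(\len\rho,\len\rho')$ and $\len(\rho+\rho')=\min(\len\rho,\len\rho')$.
\item[(c)] If $\len\rho=1>\len\rho'$, then $\len(\rho/\rho')=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $1-\psi_\lambda=u^{-\lambda}$, where $u(\rho)=1+\log^+(1/\rho)$.
This function satisfies $u(c\rho)\asymp u(\rho)$ for fixed $c>0$, as well as $u(\rho\rho')\asymp\max(u(\rho),u(\rho'))$ and $u(\rho+\rho')\asymp\min(u(\rho),u(\rho'))$.
Since $c^\lambda\to1$, we obtain (a) and (b).
In (c) we have $\rho\leq\rho'$ eventually, so we can apply (b) to $\rho=(\rho/\rho')\rho'$.
\end{proof}

\subsection{Types and the definition of $W_\sigma^W$}

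Fix $\sigma$.
Let $R_\sigma$ consist of the pairs $(\alpha,\beta)$ with $\alpha\leq\beta$ and $\beta$ non-null, and the triples $(i,j,a)$ with $[ij]_a$ non-null.
For $x\in C_\sigma$, define $z_\lambda(x)\in[-1,1]^{R_\sigma}$ by
\begin{align*}
z_\lambda(x)(\alpha,\beta)\coloneqq\psi_\lambda\Bigl(\frac{N_\alpha(x)}{N_\beta(x)}\Bigr),
\qquad
z_\lambda(x)(i,j,a)\coloneqq\sgn(x_i^a-x_j^a)\,\psi_\lambda\Bigl(\frac{N_{[ij]_{a-1}}(x)}{N_{[ij]_a}(x)}\Bigr).
\end{align*}
Let $\Lambda$ be the poset $\{0,+1,-1\}$ with relations $0<+1$ and $0<-1$.
The nerve of $\Lambda^{R_\sigma}$ triangulates $[-1,1]^{R_\sigma}$.
For a point $z$ of this cube, let $z^{>t}\in\Lambda^{R_\sigma}$ retain the signs of the entries of absolute value $>t$, and set the other entries to $0$.
Then $z$ lies in the realization of a subposet if and only if $z^{>t}$ lies in that subposet for all $t\in(0,1)$.

\begin{definition}
Consider a sequence in $C_\sigma$ along which the signs of all $x_i^a-x_j^a$ are constant and all the ratios above converge.
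Its \emph{type} $F\in\Lambda^{R_\sigma}$ is defined as follows: $F(\alpha,\beta)$ is $1$ if $N_\alpha/N_\beta\to0$ and is $0$ otherwise, and
\[
F(i,j,a)\coloneqq\sgn(x_i^a-x_j^a)\,F([ij]_{a-1},[ij]_a).
\]
Let $P_\sigma\subset\Lambda^{R_\sigma}$ be the poset of types, and let $W_\sigma^W\subset[-1,1]^{R_\sigma}$ be the realization of its nerve.
Let $\mr W_\sigma^W$ be the set of $z\in W_\sigma^W$ with $z(\alpha,\beta)<1$ whenever $\alpha$ is non-null.
\end{definition}

The constant sequences give the minimum of $P_\sigma$.
Thus $W_\sigma^W$ is a cone, and $\mr W_\sigma^W$ is the dense subset obtained by removing its base.
For $\alpha\leq\beta\leq\gamma$ with $\beta$ non-null, the identity
\begin{align}
\label{eq:max}
z(\alpha,\gamma)=\max\bigl(z(\alpha,\beta),z(\beta,\gamma)\bigr)
\end{align}
holds for types, and hence on all of $W_\sigma^W$.

\begin{proposition}
\label{prop:limit}
\begin{itemize}
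\item[(a)] If $\lambda_\nu\to0$, $x_\nu\in C_\sigma$, and $z_{\lambda_\nu}(x_\nu)\to z$, then $z\in W_\sigma^W$.
\item[(b)] For every $z\in W_\sigma^W$ there are $x_\lambda\in C_\sigma$ with $z_\lambda(x_\lambda)\to z$ as $\lambda\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix the signs of all the differences $x_i^a-x_j^a$.
The configurations with these signs lie in a single Fox--Neuwirth cell.
They are freely parametrized by their \emph{gaps}, i.e.\ the positive differences between consecutive values of each coordinate, and each $N_\alpha$ is the sum of a fixed set of gaps.

\medskip

\noindent
(a)
We may assume that the signs are constant and that the gaps are ordered as $g_1\geq g_2\geq\cdots$.
For $\alpha$ non-null, let $e(\alpha)$ be the first index that occurs in $N_\alpha$, so that $N_\alpha\asymp g_{e(\alpha)}$.
By Lem.~\ref{lem:len}, $z(\alpha,\beta)$ is the maximum of $\len(g_{e+1}/g_e)$ over $e(\beta)\leq e<e(\alpha)$, where an empty maximum is $0$.
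Fix $t\in(0,1)$.
Form a new sequence with the same signs and with $g_1=1$, by replacing $g_{e+1}/g_e$ with $1/\nu$ if its length exceeds $t$ and with $1$ otherwise.
This sequence has type $z^{>t}$, which proves (a).

\medskip

\noindent
(b)
A similar replacement shows that every type is the type of a sequence whose gaps are powers of $\nu$.
Let $t_1>\cdots>t_p$ be the nonzero values of $|z|$, and let $F_1\leq\cdots\leq F_p$ be the types obtained by retaining the entries of absolute value $\geq t_q$.
Realize $F_q$ by such a sequence, so that $N_\alpha\asymp\nu^{-m_q(\alpha)}$ for $\alpha$ non-null.
If $\alpha\leq\beta$, then $m_q(\alpha)\geq m_q(\beta)$, with equality exactly when $F_q(\alpha,\beta)=0$.
Set
\begin{align*}
S_\lambda(\alpha)\coloneqq\exp\Bigl(-\sum_qm_q(\alpha)\,(1-t_q+\lambda)^{-1/\lambda}\Bigr),
\end{align*}
and $S_\lambda(\alpha)\coloneqq0$ for $\alpha$ null.
Then $S_\lambda$ is monotone in $\alpha$, and
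\begin{align}
\label{eq:S}
F_p(\alpha,\beta)=0\quad\Longrightarrow\quad S_\lambda(\alpha)=S_\lambda(\beta).
\end{align}
Moreover $\psi_\lambda\bigl(S_\lambda(\alpha)/S_\lambda(\beta)\bigr)\to\max\{t_q\:|\:F_q(\alpha,\beta)=1\}=z(\alpha,\beta)$.
It therefore suffices to find $x_\lambda\in C_\sigma$ with $N_\alpha(x_\lambda)\asymp S_\lambda(\alpha)$ for all $\alpha$, and with the signs prescribed by the nonzero entries $F_p(i,j,a)$.

Take a sequence $x$ of type $F_p$, and apply a fixed shear $x^a\mapsto x^a+\sum_{b<a}c_{ab}x^b$.
By \eqref{eq:pairs}, this changes neither the cell nor the type.
For each non-null $[ij]_a$, the vector $(x_i^b-x_j^b)_{b\leq a}/N_{[ij]_a}(x)$ has a nonzero limit.
After a generic shear we therefore have
\begin{align}
\label{eq:generic}
|x_i^a-x_j^a|\asymp N_{[ij]_a}(x)\qquad\text{for all }i,j,a,
\end{align}
and we may assume that the signs are constant.
Define $x_\lambda$ to have these same signs, and let its gap between consecutive values $x_i^a<x_j^a$ be $S_\lambda([ij]_a)$, for some choice of $i$ and $j$.

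Suppose $x_u^a<x_v^a$.
Let $\gamma$ be the flag whose first $a$ entries are $\{i\:|\:x_u^a\leq x_i^a\leq x_v^a\}$ and whose other entries are empty.
By \eqref{eq:pairs} and \eqref{eq:generic}, $N_\gamma(x)\asymp N_{[uv]_a}(x)$, and also $N_\gamma(x)\asymp N_{[ij]_a}(x)$ for one of the consecutive pairs $i,j$ between $u$ and $v$.
By monotonicity and \eqref{eq:S}, every gap of $x_\lambda$ between $u$ and $v$ is at most $S_\lambda(\gamma)=S_\lambda([uv]_a)$, and one of them is equal to it.
So the $a$-th coordinates of $u$ and $v$ in $x_\lambda$ differ by $\asymp S_\lambda([uv]_a)$.
It follows that
\[
N_\alpha(x_\lambda)\asymp\max_{[ij]_a\leq\alpha}S_\lambda([ij]_a)=S_\lambda(\alpha),
\]
where the last equality comes from \eqref{eq:pairs}, applied to $x$, and \eqref{eq:S}.
\end{proof}

\subsection{Metric tree-pairs and the case $d=2$}
\label{ss:treepairs}

Let $d=2$.
Then $\sigma$ distributes $I$ over $r$ ordered vertical lines, and orders the $n_j\geq1$ points on the $j$-th line.
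We recall the space $W_\bn^W$ of \cite[\S2.2]{Bo3}, where $\bn=(n_1,\ldots,n_r)$.

A \emph{stable tree-pair} \cite{Bo1} consists of a stable planar \emph{seam tree}, whose leaves are the lines, and a planar \emph{bubble tree} made of \emph{components}.
Each component $\kappa$ lies over a vertex $f(\kappa)$ of the seam tree, and the root lies over the root.
Either $\kappa$ has a single seam, which lies over $f(\kappa)$, or it has one seam over each of the children of $f(\kappa)$.
We write $\kappa\in V^1$ resp.\ $\kappa\in V^{\geq2}$.
A seam carries an ordered list of \emph{branches}.
Each branch is a component or a marked point over the same vertex as the seam, and marked points lie over their lines.
A component in $V^1$ has at least two branches, and one in $V^{\geq2}$ has at least one.

A \emph{metric} assigns $L_\kappa\in[0,1]$ to each non-root component and $\ell_\rho\in[0,1]$ to each non-root interior vertex of the seam tree.
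Write $L[\kappa,\kappa')$ for the maximum of $L$ along the path from $\kappa$ to an ancestor $\kappa'$, with $\kappa'$ excluded.
The lengths must satisfy two conditions:
\begin{itemize}
\item[(i)] $L[\kappa_1,\kappa')=L[\kappa_2,\kappa')$ if $\kappa_1,\kappa_2\in V^{\geq2}$ and their common ancestor $\kappa'\in V^1$ all lie over the same vertex;
\item[(ii)] $\ell_\rho=L[\kappa,\kappa')$ if $\kappa\in V^{\geq2}$ lies over $\rho$ and $\kappa'$ is its nearest proper ancestor in $V^{\geq2}$.
\end{itemize}
The space $W_\bn^W$ consists of the metric tree-pairs, modulo contraction of edges of length $0$.
An open simplex is specified by a tree-pair and a weak ordering of its lengths together with $0$ and $1$.

For a component $\kappa$, let $b(\kappa)$ be the flag whose first entry consists of all points on the lines above $f(\kappa)$ and whose second entry consists of the marked points above $\kappa$.
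For a non-null flag $\alpha$ with $\alpha_2\neq\emptyset$, let $\kappa(\alpha)$ be the component farthest from the root with $\alpha\leq b(\kappa)$.
This is where $\alpha$ \emph{splits}: $\alpha_1$ meets the lines of two of its seams, or $\alpha_2$ meets two of its branches.

Since $N_{(A,\emptyset)}=N_{(A,\{i\})}$ for $i\in A$, it follows from \eqref{eq:max} that every coordinate $z(\alpha,\beta)$ on $W_\sigma^W$ is a maximum of coordinates with $\alpha_2\neq\emptyset$.
So we need only specify these coordinates and the signs.

\begin{lemma}
\label{lem:treepairs}
There is a simplicial homeomorphism $W_\bn^W\to W_\sigma^W$, given by $z(\alpha,\beta)=L[\kappa(\alpha),\kappa(\beta))$.
The sign of $z(i,j,1)$ is given by the order of the lines, and that of a nonzero $z(i,j,2)$ by the order of the two branches that contain $i$ and $j$ at $\kappa(\{i,j\})$.
\end{lemma}

\begin{proof}
First take all lengths to be $1$.
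We claim that the formula is then a bijection from tree-pairs to types.
Given a tree-pair, choose integers $m(\kappa)$ that increase strictly away from the root, such that $m(\kappa)=m(f(\kappa))$ depends only on $f(\kappa)$ for $\kappa\in V^{\geq2}$.
Place each line at $\sum_\rho c_\rho\nu^{-m(\rho)}$, and each marked point at height $\sum_\kappa c_\kappa\nu^{-m(\kappa)}$.
Here the sums run over the ancestors, and $c_\rho$ resp.\ $c_\kappa$ is the position of the child resp.\ branch that leads to the line resp.\ point.
For large $\nu$ this configuration lies in $C_\sigma$, and $N_\alpha\asymp\nu^{-m(\kappa(\alpha))}$.
So the formula yields a type $F$.

The flags $b(\kappa)$ are exactly the non-null $\gamma$ with $\gamma_2\neq\emptyset$ and $F(\gamma,\beta)=1$ for all $\beta>\gamma$.
These flags and the signs determine the tree-pair, which gives injectivity.
Conversely, any sequence in $C_\sigma$ has a subsequence that Gromov-converges to a witch curve modeled on a stable tree-pair \cite[\S2.2]{Bo2}.
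By the definition of this convergence, $N_\alpha$ is comparable to the dilation factor of $\kappa(\alpha)$, the factor of a component is negligible compared to that of its parent, and the branches are ordered by height.
This gives surjectivity.

Now consider an arbitrary metric tree-pair, and define $z$ by the formula.
Contracting edges of length $0$ does not change $z$.
Replacing each length by $1$ if it exceeds $t$, and by $0$ otherwise, preserves (i) and (ii).
After contraction we obtain a tree-pair of type $z^{>t}$, so $z\in W_\sigma^W$.

Conversely, fix $z\in W_\sigma^W$.
A preimage with positive lengths must have the tree-pair of type $z^{>0}$, and must have $L_\kappa=z(b(\kappa),b(\kappa'))$, where $\kappa'$ is the parent of $\kappa$.
Define $L$ in this way.
Since $z(\alpha,b(\kappa(\alpha)))=0$, \eqref{eq:max} shows that the formula returns $z$.
Let $\gamma_\rho\coloneqq(A,\emptyset)$, where $A$ consists of the points on the lines above $\rho$.
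For $\kappa\in V^{\geq2}$ over $\rho$ we have $z(\gamma_\rho,b(\kappa))=0$, so $L[\kappa,\kappa')=z(\gamma_\rho,b(\kappa'))$ for every ancestor $\kappa'$.
This gives (i).
It also gives (ii), with $\ell_\rho=z(\gamma_\rho,\gamma_{\rho'})$ for $\rho'$ the parent of $\rho$.
We thus have a continuous bijection from a compact space to a Hausdorff one, and it matches the simplices.
\end{proof}

\section{The construction of $\FM_d^W$}
\label{s:FM}

In this section we glue the complexes $W_\sigma^W$ together by mapping them to an ambient simplicial operad.
We then describe the points of the resulting space, and we prove part (1) of the main theorem.

\subsection{The ambient operad and the maps $\Phi_\lambda$}

We use the model of $\FM_d(I)$ as the closure of $\Conf(I)/\bR_{>0}$ in $\prod_A(V_A\setminus0)/\bR_{>0}$, where $A$ runs over the subsets of $I$ with $|A|\geq2$; see \cite[\S4]{CS}.
For $b\in B\subset I$, put $J\coloneqq(I\setminus B)\cup\{b\}$, and let $\pi\colon I\to J$ collapse $B$ to $b$.
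The composite of $p'\in\FM_d(J)$ and $p''\in\FM_d(B)$ has $A$-component $p''_A$ if $A\subseteq B$, and $\pi^*p'_{\pi(A)}$ otherwise.
All our operads are a point in arity one and have no nullary operations.

We need the following standard facts \cite{GJ,Si}.
The space $\FM_d(I)$ is a compact manifold with boundary, of dimension $d(|I|-1)-1$, and $\Sigma_I$ acts freely on it.
Its interior is $\Conf(I)/\bR_{>0}$.
As an operad of sets, $\FM_d$ is freely generated by these interiors.

Let $D$ be the realization of the nerve of $\{0<1\}\times\Lambda$, with the nerve of $\{1\}\times\Lambda$ collapsed to a vertex.
A point $[t,s]\in D$ has a \emph{depth} $t\in[0,1]$ and a \emph{value} $s\in[-1,1]$, and the value is forgotten at the \emph{apex} $t=1$.
We embed $D$ in $\bR^2$ by $[t,s]\mapsto(t,(1-t)s)$.

\begin{definition}
Let $E(I)$ be a product of copies of $D$, with the sup metric.
It has one coordinate for each triple $(\alpha,\beta,A)$ with $\alpha\leq\beta\leq A$ and $|A|\geq2$, and one \emph{sign coordinate} for each $(i,j,a)$ with $i\neq j$ and $1\leq a\leq d$.
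The \emph{support} of the coordinate is $A$ resp.\ $\{i,j\}$.
We compose $y'\in E(J)$ and $y''\in E(B)$ as follows: coordinates supported in $B$ are copied from $y''$, and the others are copied from $y'$ after applying $\pi$ to their indices.
\end{definition}

Thus $E$ is the realization of a symmetric operad of finite simplicial sets.
Define $\Phi_\lambda\colon\FM_d(I)\to E(I)$ by giving it the coordinates
\begin{align}
\label{eq:Phi}
\Bigl[\psi_\lambda\Bigl(\frac{N_\beta}{N_A}\Bigr),\:\psi_\lambda\Bigl(\frac{N_\alpha}{N_\beta}\Bigr)\Bigr]
\quad\text{resp.}\quad
\Bigl[\psi_\lambda\Bigl(\frac{N_{[ij]_a}}{N_{[ij]_d}}\Bigr),\:\sgn(x_i^a-x_j^a)\,\psi_\lambda\Bigl(\frac{N_{[ij]_{a-1}}}{N_{[ij]_a}}\Bigr)\Bigr],
\end{align}
evaluated on the component of $p\in\FM_d(I)$ indexed by the support.
A value is undefined only when the depth is $1$, so $\Phi_\lambda(p)$ is continuous in $(\lambda,p)$.
Since $N_\alpha\circ\pi^*=N_{\pi(\alpha)}$, each $\Phi_\lambda$ is a map of symmetric operads.

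Similarly, define $\Theta_\sigma\colon W_\sigma^W\to E(I)$ by the coordinates
\[
[z(\beta,A),z(\alpha,\beta)]\quad\text{resp.}\quad[z([ij]_a,[ij]_d),z(i,j,a)],
\]
taking the apex when $\beta$ resp.\ $[ij]_a$ is null.
This is the realization of a simplicial map.
Its formula makes sense at $z_\lambda(x)$ for $x\in C_\sigma$, and $\Theta_\sigma(z_\lambda(x))=\Phi_\lambda(x)$.

\begin{definition}
We define $\FM_d^W(I)\coloneqq\bigcup_\sigma\Theta_\sigma(W_\sigma^W)$, a simplicial subset of $E(I)$.
\end{definition}

\begin{example}
For $d=|I|=2$, the two cells in which the points are vertically aligned each contribute a vertex.
Each of the other two cells contributes a path of two edges between these vertices.
So $\FM_2^W(2)$ is a circle with four edges.
\end{example}

We say that a sequence $x$ in $\Conf(I)$ \emph{tends to} $y$ if $\Phi_{\lambda_\nu}(x_\nu)\to y$.

\begin{proposition}
\label{prop:operad}
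As $\lambda\to0$, we have Hausdorff convergence
\[
\Phi_\lambda(\ol{C_\sigma})\to\Theta_\sigma(W_\sigma^W),\qquad\Phi_\lambda(\FM_d(I))\to\FM_d^W(I).
\]
The spaces $\FM_d^W(I)$ form the realization of a simplicial suboperad of $E$.
\end{proposition}

\begin{proof}
The convergence follows from Prop.~\ref{prop:limit} and compactness.
If $y'=\lim\Phi_\lambda(p'_\lambda)$ and $y''=\lim\Phi_\lambda(p''_\lambda)$, then $y'\circ_by''=\lim\Phi_\lambda(p'_\lambda\circ_bp''_\lambda)$ lies in $\FM_d^W(I)$.
A simplicial map whose realization lands in a simplicial subset factors through that subset.
\end{proof}

\subsection{The Getzler--Jones cells in $\FM_d^W$}

For $y\in E(I)$, let $\ell_y(\beta,A)$ be the depth of the coordinate $(\beta,\beta,A)$, and set
\[
\chi(y)\coloneqq\max_{i\neq j}\ell_y(\{i,j\},I).
\]
If $x$ tends to $y$, then $\ell_y(\beta,A)=\len(N_\beta/N_A)$.
Moreover, for $A\subseteq I$, the sequence $x|_A$ tends to the point $y|_A\in\FM_d^W(A)$ formed by the coordinates supported in $A$.

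\begin{lemma}
\label{lem:perturb}
Let $x,x'$ be sequences in $V_A$ with $x\neq0$ and $\len\bigl(N_A(x-x')/N_A(x)\bigr)=1$.
Then the coordinates \eqref{eq:Phi} with support $A$ have the same limits along $x$ and along $x'$.
\end{lemma}

\begin{proof}
Put $e\coloneqq N_A(x-x')$.
We have $|N_\beta(x)-N_\beta(x')|\leq e$ for all $\beta\leq A$, and $N_A(x')/N_A(x)\to1$.
By Lem.~\ref{lem:len}, the depths have the same limits.
If $\len(N_\beta/N_A)<1$, then $\len(e/N_\beta(x))=1$, so the same argument applies to $N_\alpha/N_\beta$.
Finally, if a sign coordinate has limiting depth $<1$ and nonzero limiting value, then eventually $|x_i^a-x_j^a|\geq N_{[ij]_a}(x)/2>e$, so the signs agree.
\end{proof}

\begin{proposition}
\label{prop:cells}
Applying the maps $\Theta_{\sigma(v)}$ and composing along $T$ gives a bijection
\begin{align*}
\coprod_T\:\prod_{v\in T_{\inte}}\mr W_{\sigma(v)}^W\longrightarrow\FM_d^W(I),
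\end{align*}
where $T$ runs over the Getzler--Jones data with leaves $I$.
The image of the corollas is $\{\chi<1\}$.
\end{proposition}

\begin{proof}
Let $x$ tend to $y\in\FM_d^W(I)$.

\medskip

\noindent
{\bf 1.}
{\it If $\chi(y)=1$, then $y$ is a composite.}
Choose a maximal $B$ with $|B|\geq2$ and $\ell_y(B,I)=1$; note that $B\neq I$.
Choose $b\in B$, and put $x'\coloneqq\pi^*(x|_J)$.
If $A\cap B=\emptyset$, then $x|_A=x'|_A$.
If $A$ meets $B$ and contains some $j\notin B$, then $N_A(x-x')\leq N_B(x)$ and $N_{B\cup\{j\}}\leq N_A+N_B$.
By the maximality of $B$ and Lem.~\ref{lem:len}, we get $\ell_y(A,I)<1$, and hence $\len(N_B/N_A)=1$.
Lem.~\ref{lem:perturb} now gives $y=y|_J\circ_by|_B$.

\medskip

\noindent
{\bf 2.}
{\it If $\chi(y)<1$, then $y=\Theta_\sigma(z)$ for a unique $\sigma$ and a unique $z\in\mr W_\sigma^W$.}
Write $i\sim_aj$ if $i=j$ or $\ell_y([ij]_a,I)=1$.
This is an equivalence relation by Lem.~\ref{lem:len}(b).
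Define $x'$ by replacing each $x_i^a$ with the $a$-th coordinate of a fixed representative of the $\sim_a$-class of $i$.
Then $\len\bigl(N_I(x-x')/N_I(x)\bigr)=1$.
Since $\ell_y(A,I)<1$ for $|A|\geq2$, Lem.~\ref{lem:perturb} applies to every support $A$.
So $x'$ is eventually a configuration, and it tends to $y$.
We may assume that it lies in one cell $C_\sigma$, and then $y=\Theta_\sigma(z)$ with $z=\lim z_\lambda(x')\in W_\sigma^W$.
Any flag with $\ell_y(\alpha,I)=1$ has $N_\alpha(x')=0$, so $z\in\mr W_\sigma^W$ by \eqref{eq:max}.

Conversely, if $z\in\mr W_\sigma^W$, then $\chi(\Theta_\sigma(z))<1$, and a coordinate of $\Theta_\sigma(z)$ is at the apex only if the corresponding flag is null.
So the sign coordinates determine $\sigma$, and the values determine $z$.

\medskip

\noindent
{\bf 3.}
By steps 1 and 2 and induction, the map is surjective.
Suppose that $y$ is the composite along a tree of points $y_v$ with $\chi(y_v)<1$.
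For $B\subseteq A$ with $|B|\geq2$, we have $\ell_y(B,A)<1$ exactly when $B$ and $A$ have the same nearest common ancestor.
Hence $y$ determines the tree.
It also determines $y_v=y|_{I_v}$, where $I_v$ contains one leaf above each input of $v$.
With step 2, this proves injectivity.
\end{proof}

We denote the image of the $T$-th summand by $\GJ_T$; it is a union of open simplices.
We define $\partial\FM_d^W(I)\coloneqq\{\chi=1\}$.
By Prop.~\ref{prop:cells}, this is the set of decomposable operations, and $\FM_d^W$ is freely generated, as an operad of sets, by the complements of these sets.
These complements are dense, because $\mr W_\sigma^W$ is dense in $W_\sigma^W$.
Finally, $\Sigma_I$ acts freely, because a Getzler--Jones datum determines a linear order on $I$.

\subsection{Comparison with Bottman's operad}

The space constructed in \cite[\S3.2]{Bo3} is a quotient of $\coprod_T\prod_vW_{\bn(v)}^W$, where $\bn(v)$ counts the points on the lines of $\sigma(v)$.
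Its attaching maps act on a metric tree-pair as follows.
Cut it along the edges of length $1$, and regard the cut branches as marked points.
In each piece, delete the lines that carry no marked point.
Then remove the vertices that have become unstable, giving a concatenation of edges the maximum of their lengths.
A piece with only one marked point disappears.
The remaining pieces form a point of $\prod_v\mr W_{\bn(v)}^W$ for a new Getzler--Jones datum.
Composition is grafting of Getzler--Jones data.

\begin{proposition}
\label{prop:comparison}
The maps $\Theta_\sigma$ induce an isomorphism from the operad of \cite{Bo3} to our $\FM_2^W$, which matches the simplices.
\end{proposition}

\begin{proof}
By Lem.~\ref{lem:treepairs}, the maps $\Theta_{\sigma(v)}$ and composition in $E$ define a simplicial map $\coprod_T\prod_vW_{\bn(v)}^W\to\FM_2^W(I)$.
We check that it is invariant under the attaching maps.
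It suffices to treat one metric tree-pair, corresponding to $z\in W_\sigma^W$.
Put $y\coloneqq\Theta_\sigma(z)$.

For $B\subseteq A$ with $|B|\geq2$, we have $\ell_y(B,A)=L[\kappa(B),\kappa(A))$.
This is less than $1$ exactly when $\kappa(B)$ and $\kappa(A)$ lie in the same piece.
By step 3 above, the vertices $v$ of the tree of $y$ are therefore the pieces with at least two marked points.
Moreover $y_v=y|_{I_v}$, where $I_v$ represents the marked points of the piece.

A flag $\alpha\leq I_v$ with $\alpha_2\neq\emptyset$ is non-null for the cell of $y_v$ exactly when $z(\alpha,I_v)<1$, that is, when $\alpha$ splits at a component of this piece.
Such a component has two branches, or two seams whose lines carry marked points.
So it survives the deletion of the empty lines, and $\alpha$ still splits there.
Removing the unstable vertices preserves the maximal length on the path between two surviving components, and it preserves the orders of lines and branches.
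By Lem.~\ref{lem:treepairs}, $\Theta$ sends the reduced piece to $y_v$.
This proves invariance.

Every point of Bottman's quotient is represented in $\coprod_T\prod_v\mr W_{\bn(v)}^W$.
By Prop.~\ref{prop:cells}, the induced map is thus a continuous bijection from a compact space to a Hausdorff one.
It respects grafting, and it matches the open simplices of each $\GJ_T$.
\end{proof}

\section{The isomorphism $\FM_d\cong\FM_d^W$}
\label{s:iso}

In this section we prove parts (2) and (3) of the main theorem.
Fix $I$ with $|I|=k\geq2$, and abbreviate
\[
X\coloneqq\FM_d(I),\qquad Y\coloneqq\FM_d^W(I),\qquad\Sigma\coloneqq\Sigma_I,\qquad n\coloneqq d(k-1)-1.
\]
The sets $Y\supset\partial Y$ are compact and semialgebraic, so the pair can be triangulated \cite[Thm.~9.2.1]{BCR}.
As $\Sigma$ acts freely, $Y/\Sigma$ is an absolute neighborhood retract.
Lifting a neighborhood retraction, we obtain an equivariant retraction $r$ onto $Y$ from a neighborhood in the Euclidean space that contains $E(I)$.
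Applying $r$ to straight segments, we see that nearby maps to $Y$ are joined by small homotopies.
By Prop.~\ref{prop:operad}, the map
\[
f_\lambda\coloneqq r\circ\Phi_\lambda\colon X\to Y
\]
is defined for small $\lambda$, and $|f_\lambda-\Phi_\lambda|\to0$ uniformly.

A map $f\colon M\to M'$ to a metric space is an \emph{$\eps$-equivalence} if there are a map $g\colon M'\to M$ and homotopies $fg\simeq\mathrm{id}$ and $gf\simeq\mathrm{id}$, such that the tracks of the first, and the $f$-images of the tracks of the second, have diameter $<\eps$.
We will use four known theorems.

\begin{itemize}
\item[(A)] A polyhedron in which the link of every point is homotopy equivalent to $S^{n-1}$ is a topological $n$-manifold if $n\geq5$.
This is a case of the Edwards--Cannon theorem that a polyhedral homology $n$-manifold with simply connected vertex links is a manifold \cite{Ed,Ca}.
For $n=3$, such a polyhedron is a PL manifold, by the classification of surfaces.

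\item[(B)] Let $Z$ be a closed $(n-1)$-manifold embedded in an $n$-manifold without boundary, $n\geq5$.
Suppose that every neighborhood $U$ of a point of $Z$ contains a neighborhood $U'$ of that point such that all loops in $U'\setminus Z$ contract in $U\setminus Z$.
Then $Z$ is locally flat \cite{Ce2,Da}.

\item[(C)] Let $M'$ be a compact metrized $n$-manifold, with $n\geq5$ or $n=3$.
For every $\eps>0$ there is $\delta>0$ such that any $\delta$-equivalence $M\to M'$ from a compact $n$-manifold that restricts to a homeomorphism $\partial M\to\partial M'$ is $\eps$-close to a homeomorphism.
This is the $\alpha$-approximation theorem of Chapman--Ferry \cite{CF} for $n\geq5$.
For $n=3$ it is due to Jakobsche \cite{Ja}, given the Poincar\'e conjecture \cite{MT}.

\item[(D)] Let $M$ be a compact metrized manifold.
For every $\eps>0$ there is $\delta>0$ such that any homeomorphism of $M$ that is $\delta$-close to the identity is joined to the identity by an isotopy that stays $\eps$-close to it.
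If the homeomorphism fixes $\partial M$ pointwise, the isotopy can be chosen to do so \cite{Ce1,EK}.
\end{itemize}

\noindent
If $k\geq3$, then $n\geq5$, except that $n=3$ for $(d,k)=(2,3)$.
We will treat $k=2$ by hand.

\subsection{Approximate convexity}

\begin{lemma}
\label{lem:convex}
For every $\eps>0$ there is $\delta\in(0,1/8]$ with the following property.
Suppose $\lambda\leq\delta$ and $y\in Y$, and suppose that $x^{(1)},\ldots,x^{(m)}\in\Conf(I)$ satisfy $|\Phi_\lambda(x^{(q)})-y|\leq\delta$.
Let $x\in V_I$ be any convex combination of the $x^{(q)}$.
Then:
\begin{itemize}
\item[(a)] $x\in\Conf(I)$ and $|\Phi_\lambda(x)-y|<\eps$.
\item[(b)] $\chi(\Phi_\lambda(x))\leq\max\bigl(7/8,\max_q\chi(\Phi_\lambda(x^{(q)}))\bigr)+o(1)$, where $o(1)$ depends only on $\lambda$ and tends to $0$ with $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a)
By Carath\'eodory's theorem we may take $m\leq\dim V_I+1$, and since $\Phi_\lambda$ is invariant under dilation we may take $x=\sum_qx^{(q)}$.
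Arguing by contradiction and using the compactness of $Y$, we are reduced to the following claim: if sequences $x^{(1)},\ldots,x^{(m)}$ all tend to $y$, then their sum $x$ is eventually a configuration and tends to $y$.

Call a flag $\beta$ \emph{visible} if $\ell_y(\beta,A)<1$ for some $A\geq\beta$.
In that case, for each $\alpha\leq\beta$, the length of $N_\alpha/N_\beta$ is the same along every $x^{(q)}$, because it is the value of a coordinate of $y$.
We denote it by $\ell(\alpha,\beta)$.
We first show that no cancellation occurs in visible scales:
\begin{align}
\label{eq:nocancel}
\len\Bigl(N_\beta(x)\Big/\sum_qN_\beta(x^{(q)})\Bigr)=0\qquad\text{for }\beta\text{ visible}.
\end{align}
By \eqref{eq:pairs}, there is $[ij]_a\leq\beta$ with $\ell([ij]_a,\beta)=0$.
Choose one with $a$ minimal, and note that $a\geq1$.
The sign coordinate $(i,j,a)$ of $y$ has depth at most $\ell_y([ij]_a,A)=\ell_y(\beta,A)<1$.
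Its value has absolute value $\ell([ij]_{a-1},\beta)$, which is positive by minimality.
Hence, for a suitable sign, the linear functional $\phi\coloneqq\pm(x_i^a-x_j^a)$ eventually satisfies $\phi\geq N_{[ij]_a}/2$ at every $x^{(q)}$.
So $\len(\phi/N_\beta)=0$ along every $x^{(q)}$.
Now \eqref{eq:nocancel} follows from
\[
\sum_qN_\beta(x^{(q)})\:\geq\:N_\beta(x)\:\geq\:\phi(x)\:=\:\sum_q\phi(x^{(q)})\:\geq\:\Bigl(\min_q\frac{\phi(x^{(q)})}{N_\beta(x^{(q)})}\Bigr)\sum_qN_\beta(x^{(q)}).
\]
Every subset $A$ with $|A|\geq2$ is visible, so $x$ is eventually a configuration.

Let $\beta$ be visible and $\alpha\leq\beta$.
The quotient $\sum_qN_\alpha(x^{(q)})\big/\sum_qN_\beta(x^{(q)})$ lies between the least and the greatest of the individual quotients, so it has length $\ell(\alpha,\beta)$.
If $\ell(\alpha,\beta)<1$, then $\alpha$ is visible, and \eqref{eq:nocancel} for $\alpha$ and $\beta$ gives $\len\bigl(N_\alpha(x)/N_\beta(x)\bigr)=\ell(\alpha,\beta)$.
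If $\ell(\alpha,\beta)=1$, the same conclusion follows from \eqref{eq:nocancel} for $\beta$ and from $N_\alpha(x)\leq\sum_qN_\alpha(x^{(q)})$.
This accounts for all the depths, and for the absolute values of all the values that $y$ remembers.
Finally, if a sign coordinate $(i,j,a)$ of $y$ has depth $<1$ and nonzero value, then $x_i^a-x_j^a$ eventually has the same sign at all the $x^{(q)}$, and hence at $x$.
This proves the claim.

\medskip

\noindent
(b)
Fix $i\neq j$, and choose $a$ minimal with $\ell_y([ij]_a,[ij]_d)\leq1/2$.
The sign coordinate $[t,s]$ of $y$ indexed by $(i,j,a)$ has $t\leq1/2$ and $|s|>1/2$, so $(1-t)|s|\geq1/4$.
As $\delta\leq1/8$, the same coordinate of $\Phi_\lambda(x^{(q)})$ has the same sign, and has $t\leq7/8$ and $|s|\geq1/8$.
Shrink $\delta$ so that $\psi_\lambda(1/2)<1/8$ for $\lambda\leq\delta$.
Then $\phi=\pm(x_i^a-x_j^a)$ satisfies $\phi\geq N_{[ij]_a}/2$ at every $x^{(q)}$, and
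\[
\frac{N_{\{i,j\}}(x)}{N_I(x)}\:\geq\:\min_q\frac{\phi(x^{(q)})}{N_I(x^{(q)})}\:\geq\:\frac12\min_q\Bigl(\frac{N_{[ij]_a}}{N_{\{i,j\}}}\cdot\frac{N_{\{i,j\}}}{N_I}\Bigr)(x^{(q)}).
\]
Now apply $\psi_\lambda$ and use Lem.~\ref{lem:len}.
\end{proof}

\begin{lemma}
\label{lem:equivalence}
Fix $\eps>0$.
For all sufficiently small $\lambda$, the map $f_\lambda$ is an $\eps$-equivalence, with equivariant inverse $g$ and equivariant homotopies, and $f_\lambda g(Y)\cap\partial Y=\emptyset$.
\end{lemma}

\begin{proof}
Fix $\eps'>0$, and take $\delta\leq\eps'$ as in Lem.~\ref{lem:convex} for $\eps'$.
Choose a finite $\Sigma$-invariant set $\{y_q\}\subset Y\setminus\partial Y$ whose open $\delta/2$-balls cover $Y$, and an equivariant partition of unity $(\omega_q)$ subordinate to these balls.
By Prop.~\ref{prop:limit}(b), there are configurations $x_\lambda^{(q)}$ with $\Phi_\lambda(x_\lambda^{(q)})\to y_q$.
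We can choose them equivariantly, since the action is free.
Set
\[
g(y)\coloneqq\sum_q\omega_q(y)\,x_\lambda^{(q)}.
\]
For small $\lambda$, Lem.~\ref{lem:convex}(a) shows that $g(y)$ is a configuration with $|\Phi_\lambda(g(y))-y|<\eps'$.
So $f_\lambda g$ is close to the identity, and is joined to it by a small equivariant homotopy.
By Lem.~\ref{lem:convex}(b), we have $\chi(f_\lambda g(y))\leq\max(7/8,\max_q\chi(y_q))+o(1)$, which is less than $1$ for small $\lambda$.

Next, use a thin equivariant collar to push $X$ into its interior, by a homotopy that moves $\Phi_\lambda$ by less than $\delta/2$.
Let $x(p)\in\Conf(I)$ represent the image of $p\in X$, normalized by $N_I=1$.
For small $\lambda$ we have $|\Phi_\lambda(x(p))-f_\lambda(p)|\leq\delta$.
By Lem.~\ref{lem:convex}(a), the segment from $x(p)$ to $g(f_\lambda(p))$ consists of configurations that $\Phi_\lambda$ sends within $\eps'$ of $f_\lambda(p)$.
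The push and these segments give the homotopy $\mathrm{id}\simeq gf_\lambda$.
Both homotopies are as small as required once $\eps'$ is small enough.
\end{proof}

\subsection{The space $\FM_d^W(k)$ is a manifold}

Using a triangulation of $(Y,\partial Y)$, we give each $y\in Y$ a basis of closed cone neighborhoods $B_t$, with $B_t\setminus\{y\}=L\times(0,t]$.
Here $L$ is the link of $y$.

\begin{lemma}
\label{lem:link}
If $y\notin\partial Y$, then $L\simeq S^{n-1}$.
\end{lemma}

\begin{proof}
We have $\chi\circ\Phi_\lambda=1$ on $\partial X$, whereas $\chi(y)<1$.
So for small $t$ and $\lambda$, the set $f_\lambda^{-1}(B_t)$ is a compact subset of the interior of $X$, which is open in the $n$-sphere $(V_I\setminus0)/\bR_{>0}$.
Let $K(t)$ be its convex hull in this sphere.
By Lem.~\ref{lem:convex}(a), for every $t'$ there is $t<t'$ such that for all small $\lambda$, the set $K(t)$ consists of configurations and $f_\lambda(K(t))\subset\inte B_{t'}$.
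Since no convex combination of representatives is $0$, such a $K(t)$ is a compact convex subset of an open hemisphere.

Choose $t_0<t_1<\cdots<t_5$ so that each consecutive pair is related in this way, and put $K_j\coloneqq K(t_j)$.
Apply Lem.~\ref{lem:equivalence} with $\eps$ small compared to the distances between the sets $L\times\{t_j\}$ and $\{y\}$.
The convex set $K_0$ contains a neighborhood of $g(y)$, and $K_0\subset\inte K_2$.
We have $f_\lambda^{-1}\bigl(L\times(t_1,t_4)\bigr)\subset K_4\setminus K_0$, so we obtain maps
\[
\partial K_2\xrightarrow{\:f_\lambda\:}L\times[t_2,t_3]\xrightarrow{\:g\:}K_4\setminus K_0\xrightarrow{\:f_\lambda\:}L\times[t_0,t_5].
\]
By the choice of $\eps$, each composite of two consecutive maps is homotopic to the inclusion.
Both inclusions are homotopy equivalences; for the first, project radially from an interior point of $K_0$.
Hence the middle map is a homotopy equivalence, and $L\simeq K_4\setminus K_0\simeq S^{n-1}$.
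\end{proof}

\begin{proposition}
\label{prop:manifold}
Suppose that $k\geq3$ and that $\partial Y$ is a closed $(n-1)$-manifold.
Then $Y$ is a topological $n$-manifold with boundary $\partial Y$.
\end{proposition}

\begin{proof}
By Lem.~\ref{lem:equivalence}, there are maps $e\colon Y\to Y\setminus\partial Y$ arbitrarily close to the identity.
Fix $y\in\partial Y$, with link $L$.
For $e$ close enough to the identity, $e|_{B_t}$ is a null-homotopy of $e|_{L\times\{t\}}$ in $B_{2t}\setminus\{y\}$, and $e|_{L\times\{t\}}$ is homotopic there to the inclusion.
So $L$ is contractible.
Similarly, a loop in $B_t\setminus\partial Y$ contracts in $B_{2t}\setminus\partial Y$: cone it off, and apply an $e$ so close to the identity that the homotopy from the loop to its image avoids $\partial Y$.

The link $L'$ of $y$ in the manifold $\partial Y$ is homotopy equivalent to $S^{n-2}$.
Let $\widehat Y$ be the double of $Y$ along $\partial Y$.
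The link of $y$ in $\widehat Y$ is $L\cup_{L'}L$, which is homotopy equivalent to the suspension of $L'$.
By this and Lem.~\ref{lem:link}, all links in $\widehat Y$ are homotopy equivalent to $S^{n-1}$.
So $\widehat Y$ is an $n$-manifold, by (A).

The submanifold $\partial Y\subset\widehat Y$ is locally flat.
For $n\geq5$ this follows from (B) and the first paragraph.
For $n=3$ it follows from the Schoenflies theorem, applied to the circle $L'$ in the 2-sphere $L\cup_{L'}L$.
The complement of $\partial Y$ consists of two disjoint open copies of $Y\setminus\partial Y$, and each of them accumulates at every point of $\partial Y$.
Hence $Y$ is a closed half-space in each flattening chart.
\end{proof}

\subsection{The construction of the isomorphisms $h_\lambda$}

We will prove the following more precise form of parts (2) and (3).

\begin{theorem}
\label{thm:family}
There is a continuous family of isomorphisms of symmetric operads $h_\lambda\colon\FM_d\to\FM_d^W$, $\lambda\in(0,1]$, such that in each arity $|h_\lambda-\Phi_\lambda|\to0$ uniformly as $\lambda\to0$.
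\end{theorem}

\begin{proof}
We construct the family by induction on $k=|I|$.
A quantity is called \emph{small} if it tends to $0$ uniformly as $\lambda\to0$.

\medskip

\noindent
{\bf 1.}
{\it The case $k=2$.}
Identify $V_I$ with $\bR^d$ via $x=x_1-x_2$.
Every scale is one of the functions $N_a\coloneqq|x^1|+\cdots+|x^a|$, $0\leq a\leq d$.
Let $Q$ be the quotient of $\{\pm1\}\times[-1,1]^{d-1}$ in which $s_1,\ldots,s_{a-1}$ are forgotten whenever $|s_a|=1$.
Define $q_\lambda\colon X\to Q$ by $s_a=\sgn(x^a)\,\psi_\lambda(N_{a-1}/N_a)$; the undefined entries are exactly the forgotten ones.
This is a homeomorphism, because we can solve successively for the $x^a$, starting from the last index with $|s_a|=1$.

Define $\iota\colon Q\to E(I)$ by the formulas \eqref{eq:Phi}, with $\psi_\lambda(N_a/N_b)$ replaced by $\max_{a<c\leq b}|s_c|$ and $\sgn(x^a)$ replaced by $\sgn(s_a)$.
This is a well-defined embedding that does not depend on $\lambda$.
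By Lem.~\ref{lem:len}(b), $|\iota q_\lambda-\Phi_\lambda|$ is small.
Hence $\iota(Q)=Y$ by Prop.~\ref{prop:operad}, and we take $h_\lambda\coloneqq\iota q_\lambda$, which is equivariant.

\medskip

\noindent
{\bf 2.}
{\it The boundary.}
Let $k\geq3$, and suppose that the family has been constructed in all lower arities.
Both operads are free as operads of sets, and $\partial X$ and $\partial Y$ are their sets of decomposables.
So there is a unique bijection $b_\lambda\colon\partial X\to\partial Y$ with $b_\lambda(p'\circ p'')=h_\lambda(p')\circ h_\lambda(p'')$.
It is equivariant.
Since $\partial X$ is a quotient of a finite union of compact products, $(b_\lambda)$ is a continuous family of homeomorphisms.
Since $\Phi_\lambda$ is an operad map and composition in $E$ copies coordinates, $|b_\lambda-\Phi_\lambda|$ is small.

By Prop.~\ref{prop:manifold}, $Y$ is a manifold with boundary.
Set $M\coloneqq X/\Sigma$ and $M'\coloneqq Y/\Sigma$.
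We use the same letters for equivariant maps and the maps they induce on these quotients.

\medskip

\noindent
{\bf 3.}
{\it One value of $\lambda$ at a time.}
Extend $b_\lambda-\Phi_\lambda$ from $\partial X$ to a small equivariant vector-valued map $e_\lambda$ on $X$, by Tietze's theorem and averaging.
The map $r\circ(\Phi_\lambda+e_\lambda)$ restricts to $b_\lambda$ on $\partial X$, and its distance from $f_\lambda$ is small.
By Lem.~\ref{lem:equivalence}, it therefore induces an $\eps(\lambda)$-equivalence $M\to M'$ with $\eps(\lambda)\to0$.
By (C), for all $\lambda$ near $0$ there are homeomorphisms $u_\lambda\colon M\to M'$ at small distance from $f_\lambda$.
These need not depend continuously on $\lambda$.

Fix a collar $\partial M'\times[0,1]$ in $M'$.
An isotopy $(\gamma_s)_{s\in[0,1]}$ of $\partial M'$ with $\gamma_0=\mathrm{id}$ extends to an isotopy of $M'$, supported in the collar, by
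\begin{align}
\label{eq:collar}
\widehat\gamma_s(w,t)\coloneqq(\gamma_{s(1-t)}(w),t).
\end{align}
The extension is small if $\gamma$ is.
By (D), the homeomorphism $b_\lambda u_\lambda^{-1}$ of $\partial M'$ is the end of a small isotopy.
After composing with the end of its extension, we may assume that $u_\lambda=b_\lambda$ on $\partial M$.

\medskip

\noindent
{\bf 4.}
{\it Continuity in $\lambda$.}
Choose $\lambda_0>\lambda_1>\cdots\to0$ so that the oscillations of $f_\lambda$ and $b_\lambda$ over $[\lambda_{j+1},\lambda_j]$ tend to $0$.
On this interval, extend the small isotopy $\gamma_\lambda\coloneqq b_\lambda b_{\lambda_j}^{-1}$ by \eqref{eq:collar}, and put $u'_\lambda\coloneqq\widehat\gamma_\lambda u_{\lambda_j}$.
The homeomorphism $u_{\lambda_{j+1}}(u'_{\lambda_{j+1}})^{-1}$ is at small distance from the identity and fixes $\partial M'$ pointwise.
By (D), after discarding finitely many $\lambda_j$, it is the end of a small isotopy $\eta_\lambda$ relative to $\partial M'$.
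We parametrize this isotopy so that it starts at $\lambda_j$ and ends at $\lambda_{j+1}$.
The maps $\eta_\lambda u'_\lambda$ fit together to form a continuous family of homeomorphisms $M\to M'$, for $\lambda\in(0,\lambda_0]$.
They extend $b_\lambda$, and their distance from $f_\lambda$ is small.

Distinct points of a $\Sigma$-orbit in $Y$ are a definite distance apart.
After decreasing $\lambda_0$, each of these homeomorphisms thus has a unique lift $h_\lambda\colon X\to Y$ close to $f_\lambda$.
By uniqueness, the lifts form a continuous family of equivariant homeomorphisms, and they restrict to $b_\lambda$ on $\partial X$.
Finally, for $\lambda\in[\lambda_0,1]$, extend the isotopy $\gamma_\lambda\coloneqq b_\lambda b_{\lambda_0}^{-1}$ of $\partial Y$ by \eqref{eq:collar}, using the lifted collar, and set $h_\lambda\coloneqq\widehat\gamma_\lambda h_{\lambda_0}$.
This completes the inductive step, and it leaves the lower arities unchanged.
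\end{proof}

\begin{proof}[Proof of the main theorem]
The simplicial operad is provided by Prop.~\ref{prop:operad}.
Part (1) is Prop.~\ref{prop:comparison}, and part (2) follows from Thm.~\ref{thm:family}.
For part (3), note that $\ol{C_T}$ is the composite along $T$ of the sets $\ol{C_{\sigma(v)}}$, and $\ol{\GJ_T}$ is the composite of the sets $\Theta_{\sigma(v)}(W_{\sigma(v)}^W)$.
So $\Phi_\lambda(\ol{C_T})\to\ol{\GJ_T}$ by Prop.~\ref{prop:operad}, and Thm.~\ref{thm:family} allows us to replace $\Phi_\lambda$ by $h_\lambda$.
\end{proof}

\section{The Getzler--Jones cells have no simplicial refinement}
\label{s:no}

In Tamarkin's example, the closure of a cell imposes an equation between the moduli of two bubbles.
With four bubbles, one closure imposes enough equations to cut out infinitely many different subsets of $\FM_d(3)$.
We now prove the proposition from the introduction.

\begin{proposition}
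Fix $d\geq2$, and suppose that $\FM_d$ is identified with the realization of a non-$\Sigma$ operad of simplicial sets.
Then some Fox--Neuwirth cell in $\FM_d(3)$ or $\FM_d(12)$ is not a union of open simplices.
\end{proposition}

\begin{proof}
Suppose otherwise.
The simplicial sets are finite, because their realizations are compact.
Call a subset of a product of spaces $\FM_d(k)$ \emph{simplicial} if it is a union of open simplices of the product simplicial set.
Simplicial subsets are preserved by intersections and closures.
A simplicial map sends each open simplex onto an open simplex, so they are also preserved by images and preimages under projections, diagonals, and operad compositions.
There are only finitely many simplicial subsets of $\FM_d(3)$.

Let $C\subset\FM_d(3)$ be the cell $x_1^1<x_2^1<x_3^1$, and define $t\colon C\to(0,\infty)$ by
\[
t\coloneqq\frac{x_3^1-x_2^1}{x_2^1-x_1^1}.
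\]
Label twelve points, in lexicographic order, by the pairs $(S,m)$ with $S\in\{123,124,134,234\}$ and $m\in S$.
Let $C'\subset\FM_d(12)$ be the following Fox--Neuwirth cell: the first coordinate of $(S,m)$ is a number $\xi_m$, where $\xi_1<\xi_2<\xi_3<\xi_4$, and for fixed $m$ the second coordinate increases with $S$.
Define the simplicial subset
\[
R\coloneqq\bigl\{(p_{123},p_{124},p_{134},p_{234})\in C^4\:\big|\:e\circ(p_{123},p_{124},p_{134},p_{234})\in\ol{C'}\text{ for some }e\in\FM_d(4)\bigr\}.
\]
Writing $t_S\coloneqq t(p_S)$, we claim that $R$ is cut out in $C^4$ by the equations
\begin{align}
\label{eq:R}
t_{124}=t_{123}(1+t_{234}),\qquad t_{134}=\frac{t_{123}\,t_{234}}{1+t_{123}}.
\end{align}
Indeed, on $C'$ the four triples have
\[
(t_{123},t_{124},t_{134},t_{234})=\Bigl(\frac vu,\:\frac{v+w}u,\:\frac w{u+v},\:\frac wv\Bigr),
\]
where $u,v,w$ are the successive differences of the $\xi_m$.
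So \eqref{eq:R} holds on $C'$, and it passes to the limit.
Conversely, if \eqref{eq:R} holds, take $(u,v,w)=(1,t_{123},t_{123}t_{234})$, and represent each $p_S$ by a configuration with first coordinates $(\xi_m)_{m\in S}$.
Dilate these four configurations by $\eps$, and translate the $j$-th one by $j$ in the second coordinate.
For small $\eps$ the result lies in $C'$, and as $\eps\to0$ it converges to a composite of the required form.

Put $Z_s\coloneqq t^{-1}(s)$.
By \eqref{eq:R}, there is a $q$ with $(p,q,p,q)\in R$ exactly when $t(p)^2+t(p)=1$.
So $Z_{s_0}$ is simplicial for $s_0=(\sqrt5-1)/2$.
If $Z_s$ is simplicial, then so is
\[
\{q\:|\:(p,q,p',p)\in R\text{ for some }p\in Z_s\text{ and }p'\in C\}=Z_{s(1+s)}.
\]
Iterating, we obtain infinitely many distinct simplicial subsets of $\FM_d(3)$, a contradiction.
\end{proof}

\begin{remark}
The obstruction comes from requiring the compositions to be simplicial, rather than only cellular.
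The spaces $\FM_d(k)$, their compositions, and the cells $C_T$ are semialgebraic.
By \cite[Thm.~9.2.1]{BCR}, we can triangulate the spaces $\FM_d(k)$ inductively, compatibly with the cells $C_T$ and with the composites of pairs of simplices of lower arity.
The composite of an $i$-simplex and a $j$-simplex then lies in the $(i+j)$-skeleton.
This gives a refinement of the Getzler--Jones cells with cellular compositions, but with no combinatorial description of its cells.
\end{remark}

\end{document}
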